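# Universal counter-terms for the $\phi^4_4$ theory on the half-space and on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borji and Kopper showed that the massive $\phi^4_4$ theory on $\mathbb R^+\times\mathbb R^3$ is made finite by two constant surface counter-terms and five bulk counter-terms, the latter being functions of the distance to the boundary. We prove, to all orders of perturbation theory, that the bulk counter-terms can be taken to be constants which also renormalize the theory on $\mathbb R^4$. The result holds on every Riemannian four-manifold with boundary of bounded geometry, for Dirichlet, Neumann and Robin conditions, with one set of constants for all manifolds. The geometry enters the counter-terms only through the scalar curvature and the mean curvature, and the Robin parameter enters affinely. The boundary field, and in the Dirichlet case its normal derivative, are renormalized multiplicatively up to explicit contact terms. The cutoff $\Lambda_0$ is removed at the rate $\Lambda_0^{-1}$ up to logarithms, and this power is optimal. On the Neumann and Dirichlet half-spaces the mass can be removed as well.

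## I. Introduction

The field theory of surface critical phenomena rests on a description of ultraviolet divergences due to Symanzik [1] and to Diehl and Dietrich [2]. According to it, a boundary leaves the bulk counter-terms unchanged. It requires only a few constant surface counter-terms and a renormalization factor for the boundary field. McAvity and Osborn [3] computed the corresponding counter-terms for curved boundaries to two loops.

Borji and Kopper studied the half-space rigorously with the flow equations of Polchinski [4,5]. In [6] they proved renormalizability with position dependent counter-terms. In [7] they compared the model with an auxiliary theory on $\mathbb R^4$ whose interaction is supported on the half-space. They showed that the difference has a power counting improved by one unit and needs only constant surface counter-terms. The counter-terms of the auxiliary theory, however, remain five functions of the normal coordinate. Two questions are left open in [7]: whether these functions can be replaced by translation invariant counter-terms plus surface terms, and how to renormalize $\partial_n\phi$ on a Dirichlet boundary.

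Borji [8] has since constructed half-space truncations of the renormalized correlators on $\mathbb R^4$, in preparation for an announced study of the auxiliary theory. Manifolds without boundary were treated by Kopper and Müller [9]. Albert [10] extended Costello's construction of counter-terms [11] to boundaries with a cylindrical collar. For boundary counter-terms in three-dimensional models see [12,13]. We know of no earlier proof to all orders for curved boundaries in four dimensions.

We answer both questions of [7] and allow the boundary to be curved. Let $\Sigma_R$ and $\Sigma_D$ be the Robin and Dirichlet parts of the boundary of $M$. Let $U$ be a potential (for instance $m^2$), $c$ the Robin parameter, $K$ the trace of the second fundamental form, and $J$ a source on the boundary. We prove that the theory is made finite by the bare interaction

$$
\begin{aligned}
L_{\min}={}&\int_M\Big[\frac{\lambda_0}{4!}\phi^4+a_0|\nabla\phi|^2+\big(a_1\Lambda_0^2+a_2U+a_3\,\mathrm{Scal}\big)\phi^2\Big]\\
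&+\int_{\Sigma_R}\Big[(s_1\Lambda_0+s_2c+s_3K)\phi^2-Z_R\,J\phi\Big]
+\int_{\Sigma_D}\Big[(s_4\Lambda_0+s_5K)J^2-Z_D\,J\partial_n\phi\Big].
\end{aligned}\tag{1}
$$

At each order in the coupling $\lambda$, the twelve coefficients are polynomials in $\log\Lambda_0$. They do not depend on the point, the manifold, $U$ or $c$.

The proof treats all backgrounds at once. We keep the heat kernel cutoff, but use the wave equation to decompose the propagator into pieces of finite range, following Cheeger, Gromov and Taylor [14] and Bauerschmidt [15]. The effective interaction then depends locally and smoothly on the background. Its relevant part is found by a Taylor expansion in a scale parameter which acts on the background and the test functions together. This adapts the local covariance and the scaling expansion of Hollands and Wald [16] to the flow equations and to boundaries. The central step is the identity (20), which separates a bulk term from a surface term with one more power of the scale.

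Sections II and III introduce the propagators and the flow equations. Section IV contains the scaling expansion. The results are stated and proved in Section V. Section VI shows by first order computations in what sense they are sharp. The estimates on propagators are proved in the Appendix.

## II. The backgrounds and the propagators

### A. Notations

We fix a unit of length, which serves as the renormalization scale, and write $\mathbb H=\{x=(z,y):z\ge0,\ y\in\mathbb R^3\}$. Smooth always means smooth up to the boundary. A distribution is a continuous linear form on such functions of compact support.

A *background* $\mathfrak b=(M,g,U,c)$ consists of a Riemannian four-manifold, a splitting $\partial M=\Sigma_R\sqcup\Sigma_D$ into unions of components, and real functions $U$ on $M$ and $c$ on $\Sigma_R$. The boundary may be empty. We assume bounded geometry. This means that there is a countable atlas of charts $B_\iota^*$, each identified with the unit ball or half-ball, such that:

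- the concentric balls or half-balls of radius $1/4$ cover $M$;
- each chart meets a bounded number of others;
- the transition maps and $g_{\mu\nu},g^{\mu\nu},U,c$ are bounded with all their derivatives, uniformly in $\iota$.

The concentric set of radius $1/2$ is denoted $B_\iota$. Compact manifolds, $\mathbb R^4$, $\mathbb H$ and slabs are examples.

Let $A=-\Delta_g+U$ be the self-adjoint operator, bounded below, defined by

$$
\partial_n\phi=c\phi\ \text{ on }\Sigma_R,\qquad \phi=0\ \text{ on }\Sigma_D. \tag{2}
$$

Here $\partial_n$ is the inward normal derivative, and $c=0$ is the Neumann condition. The sign of $K$ is such that $K=3$ for the unit ball. The rescaled background $\mathfrak b^\ell=(M,\ell^{-2}g,\ell^2U,\ell c)$ has the operator $\ell^2A$.

A *model* is a background on $\mathbb H$ for which $g_{\mu\nu},g^{\mu\nu},U,c$ are bounded with all their derivatives in the standard coordinates. A *regular family* is a collection of models $\mathfrak b_{\iota,\theta}$ with the same type of boundary condition, where $\iota$ runs over any set and $\theta$ over a compact box in some Euclidean space. We require that $C^{-1}\delta\le g\le C\delta$ with one constant $C$. We also require that $g,U,c$ are smooth in $(\theta,x)$, with every derivative bounded on compact sets uniformly in $\iota$.

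### B. The regularized propagators

For $0\le\Lambda\le\Lambda_0$ and $\Lambda_0\ge1$ put

$$
C^{\Lambda,\Lambda_0}=\int_{\Lambda_0^{-2}}^{\Lambda^{-2}}e^{-sA}\,ds,\qquad \varepsilon=\Lambda_0^{-1},\qquad \nu=\log\Lambda_0 . \tag{3}
$$

On the flat half-space this is the regularization of [7], up to the normalization of $z$. Whenever $\Lambda=0$ we assume that, for some $\mu>0$,

$$
\sup_x\int_M|e^{-sA}(x,x')|\,dx'\le Ce^{-\mu s}\qquad(s\ge1). \tag{4}
$$

This holds if $U\ge m^2>0$ and $c\ge0$, since $e^{-s(A-m^2)}$ is then sub-Markovian. It also holds if $M$ is compact and $A>0$, and for the massless Dirichlet slab.

### C. Propagators of finite range

Let $\mathcal G$ be the space of even smooth functions $w$ on $\mathbb R$ for which all seminorms $\sup_u e^{\kappa|u|}|w^{(q)}(u)|$ are finite. For $w\in\mathcal G$ set

$$
\widehat w(A)=\int_{\mathbb R}w(u)\cos(u\sqrt A)\,du. \tag{5}
$$

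**Lemma 1.** *The kernel of $\widehat w(A)$ is smooth and symmetric, and satisfies (2) in each variable. Moreover:*

*(i) If $\operatorname{supp}w\subset[-\rho,\rho]$, the kernel vanishes at distances greater than $\rho$. Its restriction to $\Omega\times\Omega$, with $\Omega$ open, depends only on the background near the closed $\rho$-neighbourhood of $\Omega$.*

*(ii) For a regular family, and $w$ in a bounded subset of $C_c^\infty(\mathbb R)$, the kernel is smooth in $(\theta,x,x')$. Each derivative is bounded on compact sets, uniformly in $\iota$ and $w$.*

*(iii) For all $N$ and $\kappa$,*

$$
\|\widehat w(A)\|_{C^N(B_\iota\times B_{\iota'})}\le Ce^{-\kappa\operatorname{dist}(B_\iota,B_{\iota'})}, \tag{6}
$$

*where $C$ is a seminorm of $w$ times a constant depending only on $N$, $\kappa$ and the bounds on the geometry.*

We call a kernel $D$ *summable* if $\sup_\iota\sum_{\iota'}\|D\|_{C^N(B_\iota\times B_{\iota'})}<\infty$ for every $N$. The number of charts within distance $r$ of a given one grows at most exponentially in $r$, so $\widehat w(A)$ is summable. This applies to $e^{-sA}=\widehat{p_s}(A)$, where $p_s(u)=(4\pi s)^{-1/2}e^{-u^2/4s}$. Under (4), the kernel $\int_3^\infty e^{-sA}ds=\int_3^\infty e^{-A}e^{-(s-2)A}e^{-A}ds$ is therefore summable too.

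Fix an even $\omega\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and define

$$
q_\varepsilon(u)=-\frac{|u|}2-\int_0^{\varepsilon^2}p_s(u)\,ds,\qquad
\Gamma^{\varepsilon,\ell}=\int_{\mathbb R}\omega(u/\ell)\,q_\varepsilon(u)\cos(u\sqrt A)\,du. \tag{7}
$$

For $\varepsilon>0$ the function $q_\varepsilon=-\frac12|\cdot|*p_{\varepsilon^2}$ is smooth, and $q_\varepsilon(\ell u)=\ell q_{\varepsilon/\ell}(u)$. Taking kernels with respect to the Riemannian volumes, we obtain

$$
\Gamma^{\varepsilon,\ell}[\mathfrak b]=\ell^{-2}\Gamma^{\varepsilon/\ell,1}[\mathfrak b^\ell],\qquad
\ell\partial_\ell\Gamma^{\varepsilon,\ell}[\mathfrak b]=\ell^{-2}\dot\Gamma_{\varepsilon/\ell}[\mathfrak b^\ell], \tag{8}
$$

where $\dot\Gamma_\sigma=\widehat{w_\sigma}(A)$ and $w_\sigma(u)=-u\omega'(u)q_\sigma(u)$. Since $\omega'$ vanishes near $0$, we have $w_\sigma=w_0+O(\sigma)$ in $C_c^\infty$ for $0\le\sigma\le1$. Finally, for $\Lambda>0$,

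$$
C^{\Lambda,\Lambda_0}-\Gamma^{\varepsilon,\ell}=\widehat w(A),\qquad w=\big(1-\omega(\cdot/\ell)\big)q_\varepsilon-q_{1/\Lambda}\in\mathcal G. \tag{9}
$$

For fixed $\ell$ and $\Lambda$, this kernel is summable uniformly in $\varepsilon\le1$. It converges in the summability norms at the rate $O(\varepsilon)$. Adding $\int_3^\infty e^{-sA}ds$ to the case $\Lambda^{-2}=3$ gives the same statements for $\Lambda=0$.

## III. The action and the flow equations

### A. The bare interaction

Let $O_i$ be the integrals of the following eighteen monomials, with degrees $d_i$.

| Domain | $d_i=2$ | $d_i=1$ | $d_i=0$ |
|---|---|---|---|
| $M$ | $\phi^2$ | | $\phi^4,\ \nabla\phi\cdot\nabla\phi,\ U\phi^2,\ \mathrm{Scal}\,\phi^2$ |
| $\Sigma_R$ | | $\phi^2$ | $\phi\partial_n\phi,\ c\phi^2,\ K\phi^2,\ J\phi$ |
| $\Sigma_D$ | | $\phi^2,\ J\phi,\ J^2$ | $\phi\partial_n\phi,\ J\partial_n\phi,\ K\phi^2,\ KJ\phi,\ KJ^2$ |

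The list is longer than (1) because the arguments of the amputated functions will not be required to satisfy (2). The bare interaction is

$$
L_0=\sum_iu_i\,\Lambda_0^{d_i}O_i,\qquad u_i=\sum_{k\ge0}\lambda^ku_{i,k}, \tag{10}
$$

where $u_{i,0}=0$ if $O_i$ does not contain $J$.

For a smooth symmetric kernel $D$, define $\mathcal W(D,L)$ by

$$
e^{-\mathcal W(D,L)-I}=e^{\frac12\langle\delta_\phi,D\,\delta_\phi\rangle}e^{-L},\qquad \mathcal W(D,L)|_{\phi=J=0}=0. \tag{11}
$$

More precisely, $\mathcal W(D,L)$ is the sum of connected graphs with vertices $L$, lines $D$ and at least one external leg $\phi$ or $J$. There are finitely many graphs at each order in $\lambda$ and $J$. The constant $I$ collects the vacuum graphs and is used only for compact $M$. No positivity of $D$ is needed, and (11) implies

$$
\mathcal W(D_1+D_2,L)=\mathcal W\big(D_2,\mathcal W(D_1,L)\big). \tag{12}
$$

The connected amputated Schwinger (CAS) distributions are defined by

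$$
L^{\Lambda,\Lambda_0}=\mathcal W(C^{\Lambda,\Lambda_0},L_0)=\sum_{k,j,n}\lambda^k\,\mathcal L^{\Lambda,\Lambda_0}_{k,j,n}\big(\phi^{\otimes n}\otimes J^{\otimes j}\big). \tag{13}
$$

They are distributions on $M^n\times(\partial M)^j$, symmetric in each group of variables. Only indices with $k+j\ge1$, $n+j$ even and $2\le n+j\le2k+2$ occur. We index the components of other functionals in the same way.

### B. The flow equations

For a functional $T[\mathfrak b](\phi,J)$ defined on all backgrounds, put

$$
(S_\ell T)[\mathfrak b](\phi,J)=T[\mathfrak b^\ell](\ell\phi,J^\ell),\qquad J^\ell=\ell^2J\text{ on }\Sigma_R,\quad J^\ell=\ell J\text{ on }\Sigma_D. \tag{14}
$$

Then $S_rS_\ell=S_{r\ell}$ and $S_\ell O_i=\ell^{-d_i}O_i$. For $t\ge0$ and $\ell\ge\varepsilon$ define

$$
W(t)=\mathcal W\Big(\Gamma^{e^{-t},1},\sum_iu_ie^{d_it}O_i\Big),\qquad
V_\ell=\mathcal W(\Gamma^{\varepsilon,\ell},L_0)=S_\ell W\big(\log(\ell/\varepsilon)\big). \tag{15}
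$$

The last equality follows from (8). Differentiating (11) gives the flow equation $\ell\partial_\ell V_\ell=S_\ell\mathcal N(\log(\ell/\varepsilon))$, where

$$
\mathcal N(t)=\tfrac12\langle\delta_\phi,\dot\Gamma_{e^{-t}}\delta_\phi\rangle W(t)-\tfrac12\langle\delta_\phi W(t),\dot\Gamma_{e^{-t}}\delta_\phi W(t)\rangle \tag{16}
$$

with the vacuum term omitted. Its integrated form is

$$
W(t)=S_{e^{-t}}W(0)+\int_0^tS_{e^{-s}}\mathcal N(t-s)\,ds,\qquad W(0)=\sum_iu_iO_i+Y. \tag{17}
$$

Here $Y$ is the sum of the graphs of $W(0)$ which have at least one line.

## IV. Natural forms and their scaling expansion

### A. Natural forms

An isomorphism between open subsets of two backgrounds is an isometry preserving $U$, $c$ and the type of boundary condition.

**Definition.** A *natural form of range $\rho>0$* assigns to every background a distribution $T[\mathfrak b]$ on $M^n\times(\partial M)^j$, symmetric in each group of variables, with two properties.

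1. On its support all mutual distances are at most $\rho$.
2. Let $\psi:\Omega\to\Omega'$ be an isomorphism between open subsets of $\mathfrak b$ and $\mathfrak b'$. Let $\mathcal K$ be compact, and suppose that the closed $\rho$-neighbourhoods of $\mathcal K$ and $\psi(\mathcal K)$ lie in $\Omega$ and $\Omega'$. Then $T[\mathfrak b](F)=T[\mathfrak b'](\psi_*F)$ for $F$ supported in $\mathcal K^{n+j}$.

A set $\mathcal T$ of natural forms is *bounded* if its elements have a common range and the following holds. For every regular family, $T[\mathfrak b_{\iota,\theta}](F)$ is smooth in $\theta$, and for every compact $\mathcal K\subset\mathbb H$ and multi-index $\beta$ there are $C,N$ with

$$
\big|\partial_\theta^\beta\,T[\mathfrak b_{\iota,\theta}](F)\big|\le C\|F\|_{C^N} \tag{18}
$$

for all $T\in\mathcal T$, all $\iota,\theta$, and all $F$ supported in $\mathcal K^{n+j}$.

We write $T=O(h)$ if the forms $T/h$ make up a bounded set. Each $O_i$ is bounded. By Leibniz's rule, (18) extends to test functions depending smoothly on $\theta$. By property 1, a test function need have compact support in one variable only.

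**Lemma 2 (Contraction).** *Fix a connected graph with at least one external leg. Let its vertices range over bounded sets of natural forms. Let its lines be kernels $\widehat w(A)$, with $w$ in a bounded subset of $C_c^\infty$. Then its symmetrized amplitudes form a bounded set of natural forms.*

*Proof.* The amplitude is the tensor product of the vertices, applied to $F$ times the product of the kernels. By connectedness and Lemma 1(i), all variables stay within a fixed distance of any external variable. This gives properties 1 and 2 with a larger range. It also allows us to insert a fixed cutoff function in all variables. Now apply (18) to one vertex after the other, using Leibniz's rule and Lemma 1(ii). ∎

### B. Natural tensors

A *natural tensor of weight $w$* assigns to every model a tensor field on the interior of $\mathbb H$, or on $\partial\mathbb H$, subject to three conditions. It commutes with isomorphisms of open subsets. Its value at each point is smooth in $\theta$ for regular families. Its components in an orthonormal frame are multiplied by $r^w$ when $\mathfrak b$ is replaced by $\mathfrak b^r$.

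At a boundary point, normal coordinates are the distance $z$ to the boundary together with normal coordinates of the boundary. The next lemma is a boundary version of a known argument [16,17].

**Lemma 3.** *The value at $p$ of a natural tensor of integer weight $w\ge0$ is a universal polynomial in the Taylor coefficients of $g,U,c$ in normal coordinates at $p$. It is homogeneous of weight $w$ if the coefficients of degree $q$ are given the weights $q$, $q+2$, $q+1$ respectively. In particular:*

*(i) In the interior, scalars of weight $0$ are constant, vectors of weight $0$ vanish, and symmetric $2$-tensors of weight $0$ are constant multiples of the metric. Tensors of weight $1$ vanish. Scalars of weight $2$ are linear combinations of $\mathrm{Scal}$ and $U$.*

*(ii) On each type of boundary, scalars of weight $0$ are constant and tangent vectors of weight $0$ vanish. Scalars of weight $1$ are linear combinations of $K$ and, on $\Sigma_R$, of $c$.*

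*Proof.* Call the tensor $\mathsf a$. In normal coordinates at $p$ let $\mathfrak b_r=(g(rx),r^2U(rx),rc(ry))$. For $r>0$ its germ at $0$ is isomorphic to the germ of $\mathfrak b^r$ at $p$. Hence $\mathsf a[\mathfrak b_r](0)=r^w\mathsf a[\mathfrak b](p)$. By Taylor's formula,

$$
\mathfrak b_r=(\delta,0,0)+\sum_{i=1}^wr^ih_i+r^{w+1}h(r),
$$

where $h_i$ collects the Taylor terms of weight $i$ and $h$ is smooth.

Consider the family $(\delta,0,0)+\sum_i\xi_i+s\,h(r)$. Its parameters are $r\in[0,1]$, a small number $s$, and small polynomials $\xi_i$ of the same type as $h_i$. Cut off the perturbation away from $0$ and, if $p$ is interior, translate it into the interior of $\mathbb H$. This gives a regular family. The value of $\mathsf a$ at the centre is thus smooth in $(\xi,s,r)$, and for $s=0$ it is a function $\Phi(\xi)$ independent of $\mathfrak b$. Therefore

$$
r^w\mathsf a[\mathfrak b](p)=\Phi(rh_1,\dots,r^wh_w)+O(r^{w+1}).
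$$

So $\mathsf a[\mathfrak b](p)$ is the part of weight $w$ of the Taylor series of $\Phi$, evaluated at $(h_i)$.

The result is equivariant under $O(4)$ in the interior and under $O(3)$ on the boundary. This settles weight $0$. In the interior $h_1=0$, and $h_2$ is linear in the Riemann tensor and $U(p)$. On the boundary $h_1$ is linear in the second fundamental form and $c(p)$. Averaging a linear function of these tensors over the orthogonal group leaves only their complete traces. ∎

### C. The scaling expansion

**Lemma 4.** *For bounded natural forms $T$ with $n+j$ even and positive, there are numbers $\tau_i(T)$ and natural forms $\mathcal R_\ell T$, both linear in $T$, such that*

$$
S_\ell T=\sum_i\ell^{-d_i}\tau_i(T)\,O_i+\ell\,\mathcal R_\ell T,\qquad 0<\ell\le1. \tag{19}
$$

*Only the $O_i$ with the same $n$ and $j$ as $T$ occur. If $T$ ranges over a bounded set, the numbers $\tau_i(T)$ are bounded, and the forms $\mathcal R_\ell T$, $0<\ell\le1$, make up a bounded set.*

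*Proof.* **Step 1: separation of bulk and surface.** Fix a regular family and a compact set containing the support of $F$. On this family $(S_\ell T)[\mathfrak b]=\ell^{\Delta}T[\mathfrak b^\ell]$, where $\Delta=n+2j$ in the Robin case and $\Delta=n+j$ in the Dirichlet case.

Choose $\chi\in C_c^\infty(\mathbb H)$ with $\int\chi\,d^4x=1$, supported at distance greater than $3\rho$ from $\partial\mathbb H$ for every metric obeying the ellipticity bounds of the family. The function $\eta(z,y)=\int_0^\infty\chi(z+\zeta,y)\,d\zeta$ has compact support in $\mathbb H$. Split the integral of $\chi((x-p)/\ell)$ over $p\in\mathbb R^4$ according to the sign of the normal coordinate of $p$. For $x\in\mathbb H$ this gives

$$
1=\ell^{-4}\int_{\mathbb H}\chi\Big(\frac{x-p}\ell\Big)d^4p+\ell^{-3}\int_{\partial\mathbb H}\eta\Big(\frac{x-p}\ell\Big)d^3p .
$$

For $p=(z_p,y_p)\in\mathbb H$ and $0\le\ell\le1$ define

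$$
\mathfrak b_{p,\ell}=\big(g(p+\ell x),\ \ell^2U(p+\ell x),\ \ell c(y_p+\ell y)\big),\qquad F_{p,\ell}=F(p+\ell x_1,p+\ell x_2,\dots).
$$

For $\ell>0$, the map $x\mapsto p+\ell x$ is an isomorphism from the interior of $\mathfrak b_{p,\ell}$ onto an open subset of $\mathfrak b^\ell$. If $p\in\partial\mathbb H$, it is an isomorphism of the whole models. Insert the partition of unity in the variable $x_1$ and use properties 1 and 2. We obtain

$$
\ell^{4-\Delta}(S_\ell T)[\mathfrak b](F)=\int_{\mathbb H}T[\mathfrak b_{p,\ell}]\big(\chi(x_1)F_{p,\ell}\big)\,d^4p
+\ell\int_{\partial\mathbb H}T[\mathfrak b_{p,\ell}]\big(\eta(x_1)F_{p,\ell}\big)\,d^3p . \tag{20}
$$

If $j\ge1$ the first integral is absent, because $\operatorname{supp}\chi$ is too far from the boundary.

Only $p$ in a fixed compact box contribute. The models $\mathfrak b_{p,\ell}$ form a regular family with parameters $(\theta,p,\ell)$, **including $\ell=0$**. By (18), the right-hand side of (20) is smooth in $(\theta,\ell)$, and each derivative is bounded by some $C\|F\|_{C^N}$. Taylor's formula at $\ell=0$ gives, on models,

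$$
S_\ell T=\sum_{0\le d\le4-\Delta}\ell^{-d}Q_d+\ell\,\mathcal R_\ell T .
$$

Here $Q_d$ and $\mathcal R_\ell T$ satisfy (18) uniformly in $T$ and $\ell$. The sum is empty if $\Delta>4$.

**Step 2: identification of the coefficients.** The $Q_d$ are coefficients of an asymptotic expansion of $S_\ell T$, so they do not depend on $\chi$. They commute with all isomorphisms of open subsets, because $S_\ell T$ has range $\ell\rho$, which tends to $0$. The relation $S_rS_\ell=S_{r\ell}$ gives $S_rQ_d=r^{-d}Q_d$.

By (20), $Q_d(F)$ is a sum of integrals of derivatives of $F$ on the diagonal, with coefficients smooth in $(\theta,p)$. The number $q$ of derivatives is at most $4-\Delta-d$ in the bulk and at most $3-\Delta-d$ on the boundary. Bulk terms occur only if $j=0$. Hence $Q_d$ vanishes unless $T$ has two legs, or four legs $\phi$.

In the second case only $Q_0(F)=\int\mathsf a(x)F(x,x,x,x)$ occurs. Here $\mathsf a$ is a natural scalar of weight $0$, hence a constant.

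In the case of two legs, integration by parts brings $Q_d$ into the form

$$
\begin{aligned}
Q_d(f_1\otimes f_2)={}&\int_{\mathbb H}f_1\big(\mathsf a f_2+\mathsf a^\mu\nabla_\mu f_2+\mathsf a^{\mu\nu}\nabla_\mu\nabla_\nu f_2\big)\\
&+\int_{\partial\mathbb H}\big(\mathsf b f_1f_2+\mathsf b^\alpha f_1\nabla_\alpha f_2+\mathsf b'f_1\partial_nf_2+\mathsf b''f_2\partial_nf_1\big),
\end{aligned}\tag{21}
$$

with the same restrictions on $q$. The measures are Riemannian, $\mathsf a^{\mu\nu}$ is symmetric, $\alpha$ is a tangential index, and no normal derivative acts on a leg $J$.

The coefficients in (21) are unique: test functions supported in the interior determine the first line, and arbitrary boundary values and normal derivatives then determine the second. They are therefore natural tensors. By $S_rQ_d=r^{-d}Q_d$, the coefficient of a term with $q$ derivatives has weight $4-\Delta-d-q$ in the bulk and $3-\Delta-d-q$ on the boundary. Lemma 3 leaves the following terms.

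- In the bulk: $\phi^2$ for $d=2$, nothing for $d=1$, and $\phi\Delta_g\phi$, $U\phi^2$, $\mathrm{Scal}\,\phi^2$ for $d=0$.
- On the boundary, if $\Delta=2$: $f_1f_2$ for $d=1$, and $Kf_1f_2$, $cf_1f_2$, $f_1\partial_nf_2$, $f_2\partial_nf_1$ for $d=0$.
- On the boundary, if $\Delta=3$: $J\phi$ on $\Sigma_R$, for $d=0$.

Since $\int\phi\Delta_g\phi=-\int|\nabla\phi|^2-\int_{\partial M}\phi\partial_n\phi$, we conclude that $Q_d=\sum_{d_i=d}\tau_i(T)O_i$, with the same constants on all models.

The $O_i$ are linearly independent as functions of the model and the fields. Thus each $\tau_i(T)$ is a fixed linear combination of finitely many values $Q_d[\mathfrak b](F)$, and it is bounded on bounded sets. Finally, (19) defines $\mathcal R_\ell T$ on all backgrounds as a natural form of range $\rho$. Step 1 gives its bounds. ∎

## V. Results and proofs

For a test function of several variables put

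$$
\|F\|_N=\sum_{\iota_1}\ \sup_{\iota_2,\iota_3,\dots}\|F\|_{C^N(B_{\iota_1}\times B_{\iota_2}\times\cdots)} .
$$

**Theorem 1 (Universal counter-terms).** *There are polynomials $u_{i,k}(\nu)$, independent of the background, such that (10) with $\nu=\log\Lambda_0$ has the following properties.*

*(i) The coefficient of $\phi^4$ is $\lambda/4!+O(\lambda^2)$. Those of $J\phi$ on $\Sigma_R$ and of $J\partial_n\phi$ on $\Sigma_D$ are $-1+O(\lambda)$. All other monomials containing $\phi$ have coefficients $O(\lambda)$.*

*(ii) Fix a background, indices $k,j,n$, and $\Lambda\ge0$, assuming (4) if $\Lambda=0$. There are a distribution $\mathcal L^{\Lambda,\infty}_{k,j,n}$ and constants $C,N,a$ such that $|\mathcal L^{\Lambda,\infty}_{k,j,n}(F)|\le C\|F\|_N$ and, for large $\Lambda_0$,*

$$
\big|\mathcal L^{\Lambda,\Lambda_0}_{k,j,n}(F)-\mathcal L^{\Lambda,\infty}_{k,j,n}(F)\big|\le C\,\frac{(\log\Lambda_0)^a}{\Lambda_0}\,\|F\|_N . \tag{22}
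$$

Let $f$ be smooth with compact support in the interior of $M$, and let $J\in C_c^\infty(\partial M)$. The connected non-amputated Schwinger functions of the bulk and boundary fields are generated by

$$
G(f,J)=\tfrac12\langle f,C^{0,\Lambda_0}f\rangle-L^{0,\Lambda_0}\big(C^{0,\Lambda_0}f,J\big). \tag{23}
$$

**Corollary 1 (Minimal form).** *Assume (4). Then $G$ is unchanged when $L_0$ is replaced by an interaction of the form (1) with universal coefficients. At each order in $\lambda,f,J$, it converges as $\Lambda_0\to\infty$ at the rate (22).*

Next let $M=\mathbb H$ be flat, with $U=m^2>0$ and with either the Dirichlet condition or a constant $c\ge0$. The CAS distribution on $\mathbb R^4$ with the same bulk counter-terms is translation invariant. It can therefore be written $\int_{\mathbb R^4}\mathcal B_{k,n}(F(x_1,x_1+\cdot))\,dx_1$. For smooth $F$ on $(\mathbb R^4)^n$ define the surface part

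$$
\mathcal S_{k,n}^{\Lambda,\Lambda_0}(F)=\mathcal L^{\Lambda,\Lambda_0}_{k,0,n}(F|_{\mathbb H^n})-\int_{\mathbb H}\mathcal B_{k,n}\big(F(x_1,x_1+\cdot)\big)\,dx_1 .
$$

**Theorem 2 (Surface power counting).** *Let $0\le\Lambda\le\Lambda_0$, $\Lambda_m=\Lambda+m$ and $r\ge0$. If $F$ vanishes for $y_1$ outside a cube of side $\Lambda_m^{-1}$, then*

$$
|\mathcal S^{\Lambda,\Lambda_0}_{k,n}(F)|\le C\Lambda_m^{-n}\Big(1+\log\frac{\Lambda_m}m\Big)^a
\max_{|\beta|\le N}\sup\frac{\Lambda_m^{-|\beta|}\,|\partial^\beta F|}{\big(1+\Lambda_m|z_1|+\Lambda_m\sum_i|x_i-x_1|\big)^r}, \tag{24}
$$

*with $C,N,a$ independent of $\Lambda,\Lambda_0,F$.*

**Theorem 3 (Massless limit).** *On the flat half-space with $U=m^2$ and the Neumann or Dirichlet condition, each order of $G(f,J)$ has a joint limit as $m\to0$ and $\Lambda_0\to\infty$.*

**Proposition 1 (Interaction supported on a half-space).** *Take the massive propagator of $\mathbb R^4$ and integrate the bulk terms of (1), with the same constants, over $\mathbb H$ only. There are series $s,s'\in\lambda\,\mathbb R[\nu][[\lambda]]$ such that (22) holds for this theory after adding $\int_{\partial\mathbb H}(s\Lambda_0\phi^2+s'\phi\partial_n\phi)$.*

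**Proposition 2 (Vacuum graphs).** *Let $M$ be compact, let $\Lambda$ be as in Theorem 1, and let $I_k^{\Lambda,\Lambda_0}$ be the vacuum term of order $\lambda^k$. There are sums of natural scalars $\mathsf a_k^{\Lambda_0}$ of weight at most $4$ and $\mathsf b_k^{\Lambda_0}$ of weight at most $3$, depending only on $k$ and $\Lambda_0$, such that $I_k^{\Lambda,\Lambda_0}-\int_M\mathsf a_k^{\Lambda_0}-\int_{\partial M}\mathsf b_k^{\Lambda_0}$ converges as $\Lambda_0\to\infty$.*

**Remarks.**

- Since $\mathbb R^4$ is a background, the bulk constants in (1) renormalize the translation invariant theory. On the flat half-space with $J=0$, one adds only $(s_1\Lambda_0+s_2c)\int_{\partial\mathbb H}\phi^2$ in the Robin case and nothing in the Dirichlet case. Proposition 1 is the statement anticipated in the introduction of [7].
- Per unit area of the boundary, (24) is the power counting $\Lambda_m^{3-n}$. Each factor $z_i$ or $y_i-y_1$ in $F$ gains a further $\Lambda_m^{-1}$. These are the powers of [7, Theorem 1], now relative to the translation invariant theory and for arbitrary test functions.
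- The bounds of [7] are uniform in $c\ge0$, with counter-terms whose dependence on $c$ is not specified. Here that dependence is affine, and no uniformity as $c\to\infty$ is claimed.
- All statements hold order by order in $\lambda$.

### A. Proof of Theorem 1

*Outline of the proof.* We regard $\nu$ as a free real parameter. We construct the polynomials $u_{i,k}(\nu)$ inductively, in such a way that $W(t)$ depends only on $t-\nu$ up to an exponentially small error. We then pass from models to a general background and integrate out the remaining smooth propagator.

Call a family of natural forms $T(t,\nu)$, $t\ge0$, *admissible* if, for some $a$,

$$
T(t,\nu)=P(t-\nu)+E(t,\nu),\qquad E=\sum_{b=0}^a\nu^bE_b(t),\qquad E_b(t)=O\big((1+t)^ae^{-t}\big), \tag{25}
$$

where $P$ is a polynomial whose coefficients are bounded natural forms. We use the same word for scalar functions. The forms below come from finitely many graphs with lines smooth in $t$. Their values on test functions are thus continuous in $t$, and integrals are understood in this pointwise sense.

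We prove that every component $W_{k,j,n}$ is admissible. The induction goes upwards in $k+j$ and, for fixed $(k,j)$, downwards in $n$. The components with $n>2k+2$ vanish. At the step $(k,j,n)$ we choose $u_{i,k}$ for those $O_i$ which have $n$ legs $\phi$ and $j$ legs $J$.

#### 1. The right-hand side of the flow equations

The linear term of $\mathcal N_{k,j,n}$ in (16) contains $W_{k,j,n+2}$. Both factors of the quadratic term have a smaller value of $k+j$. All these components are admissible by the induction hypothesis. Lemma 2 and $w_{e^{-t}}=w_0+O(e^{-t})$ show that $\mathcal N_{k,j,n}$ is admissible.

A graph of $Y_{k,j,n}$ has either one vertex with more than $n$ legs $\phi$, or several vertices, each with a smaller value of $k+j$. It involves only coefficients already chosen. By Lemma 2, $Y_{k,j,n}$ is a polynomial in $\nu$ whose coefficients are bounded natural forms.

#### 2. Integration of the flow equations

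We drop the indices $(k,j,n)$ and write $\mathcal N=P(t-\nu)+E$ as in (25). Inserting (19) into (17) gives

$$
W(t)=\sum_iv_i(t)O_i+e^{-t}\mathcal R_{e^{-t}}Y+\int_0^te^{-s}\,\mathcal R_{e^{-s}}\mathcal N(t-s)\,ds, \tag{26}
$$

where the numbers $v_i(t)$ solve

$$
v_i'=d_iv_i+\tau_i(\mathcal N(t)),\qquad v_i(0)=u_{i,k}+\tau_i(Y). \tag{27}
$$

*Irrelevant terms.* By Lemma 4, the term containing $Y$ in (26) is an error term of the type (25). The integral in (26) equals

$$
\int_0^\infty e^{-s}\mathcal R_{e^{-s}}P(t-\nu-s)\,ds-\int_t^\infty e^{-s}\mathcal R_{e^{-s}}P(t-\nu-s)\,ds+\int_0^te^{-s}\mathcal R_{e^{-s}}E(t-s,\nu)\,ds .
$$

By Lemma 4, the first integral is a polynomial in $t-\nu$ with bounded coefficients. The other two are polynomials in $\nu$ with coefficients $O((1+t)^{a'}e^{-t})$ for some $a'$. So the sum is admissible.

*Relevant terms.* Put $r_{i,k}=1/4!$ for $\phi^4$ and $k=1$. Put $r_{i,k}=-1$ for $k=0$ and the monomials $J\phi$ on $\Sigma_R$ and $J\partial_n\phi$ on $\Sigma_D$. Put $r_{i,k}=0$ otherwise. We choose the following solutions of the differential equation in (27):

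$$
v_i(t)=\begin{cases}
\displaystyle-\int_0^\infty e^{-d_is}\,\tau_i(\mathcal N(t+s))\,ds,& d_i>0,\\[3mm]
\displaystyle r_{i,k}+\int_0^{t-\nu}\tau_i(P(s))\,ds-\int_t^\infty\tau_i(E(s,\nu))\,ds,& d_i=0.
\end{cases}\tag{28}
$$

These are our renormalization conditions. Both expressions are admissible. The initial condition in (27) then defines $u_{i,k}=v_i(0)-\tau_i(Y)$. This is a polynomial in $\nu$ and refers to no background. By (26), $W_{k,j,n}$ is admissible, which closes the induction.

For $(k,j,n)=(1,0,4)$ and $(0,1,1)$ we have $Y=\mathcal N=0$, so $u_{i,k}=r_{i,k}$. This proves (i).

Now take $\nu=\log\Lambda_0$ and $t=\log(\ell/\varepsilon)$, so that $t-\nu=\log\ell$. Since $|\nu|\le t+|\log\ell|$, admissibility gives

$$
W_{k,j,n}\big(\log(\ell/\varepsilon)\big)=O\big((1+|\log\ell|)^a\big)\qquad\text{uniformly for }\ell\ge\varepsilon. \tag{29}
$$

For fixed $\ell$, the same form converges as $\varepsilon\to0$, with error $O(\varepsilon(1+\nu)^a)$.

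#### 3. Passage to a general background

Fix the background and the order. Finitely many components of $W$ are involved; let $\rho$ be a common range. Choose a partition of unity $\chi_\iota$ with uniformly bounded derivatives, supported in the concentric sets of radius $1/3$.

Extend the data on each $B_\iota$ to a model by interpolating with flat data inside $B_\iota^*$. Interior charts are centred at $z=2$. These models form two regular families, one for each type of boundary condition.

Choose $\ell_1\le1$ so small that the closed $3\rho\ell_1$-neighbourhood of $\operatorname{supp}\chi_\iota$ lies in $B_\iota$ for all $\iota$, and let $\varepsilon\le\ell_1$. The components of $V_{\ell_1}$ have range $\rho\ell_1$, so $V_{\ell_1}(\chi_\iota(x_1)F)$ can be computed in the model. By (15), (29) and Lemma 4,

$$
\big|V_{\ell_1;k,j,n}(\chi_\iota(x_1)F)\big|\le C\|F\|_{C^N(B_\iota^{n+j})} \tag{30}
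$$

uniformly in $\iota$ and $\varepsilon$. In the same sense $V_{\ell_1}$ converges, with error $C\varepsilon(1+\nu)^a$.

By (12), $L^{\Lambda,\Lambda_0}=\mathcal W(D,V_{\ell_1})$ with $D=C^{\Lambda,\Lambda_0}-\Gamma^{\varepsilon,\ell_1}$. In each graph, insert the partition of unity at every vertex and apply (30). Choose a spanning tree rooted at the vertex which carries the first external variable. Bound the lines outside the tree by their suprema. Then sum over the charts from the leaves to the root, using the summability of $D$. This bounds the graph by $C\|F\|_N$.

The amplitude is multilinear in its vertices and lines, and $D$ converges at the rate $O(\varepsilon)$ by (9). Replacing the factors by their limits one at a time proves (22). ∎

### B. The minimal form of the bare interaction

We prove Corollary 1. In the graphs of (23), every leg $\phi$ of a vertex is evaluated on $C^{0,\Lambda_0}f$ or on one variable of the kernel $C^{0,\Lambda_0}$. These functions satisfy (2). Hence on $\Sigma_D$ every monomial with an undifferentiated $\phi$ contributes zero. On $\Sigma_R$ we may replace $\phi\partial_n\phi$ by $c\phi^2$. This turns (10) into (1).

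It remains to control the external legs. The function $f$ lies in the domain of every power of $A$, and $A^qf$ is supported in $\operatorname{supp}f$. Finite propagation speed and the estimate (32) below bound $\|e^{-sA}f\|_{C^N(B_\iota)}$ by

$$
C\int_{|u|\ge\operatorname{dist}(B_\iota^*,\,\operatorname{supp}f)}p_s(u)\,e^{C|u|}\,du .
$$

So $\|e^{-sA}f\|_N$ is bounded for $0<s\le3$. Together with the summability of $\int_3^\infty e^{-sA}ds$, this shows that $C^{0,\Lambda_0}f$ converges in each norm $\|\cdot\|_N$ at the rate $O(\varepsilon^2)$. Now apply (22). ∎

### C. Proof of Theorem 2

Let $\ell=\min(1,\Lambda^{-1})$, which is comparable to $\Lambda_m^{-1}$. Write $L^{\Lambda,\Lambda_0}=\mathcal W(C^{\Lambda,\Lambda_0}-\Gamma^{\varepsilon,\ell},V_\ell)$, both on $\mathbb H$ and on $\mathbb R^4$, and measure lengths in units of $\ell$. This produces the factor $\ell^n$ and flat backgrounds with bounded parameters $\ell m$ and $\ell c$.

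By (29) and naturality, the vertices satisfy (30) on unit cells, with a constant $C(1+|\log\ell|)^a$ independent of the cell. Beyond a fixed distance from the boundary, the vertices on $\mathbb H$ and $\mathbb R^4$ coincide.

If $\Lambda\ge1$, the lines are $\widehat w(A)$ with $w=(1-\omega)q_{\varepsilon/\ell}-q_1$, which is bounded in $\mathcal G$. If $\Lambda<1$, there is the additional term $\widehat{w_*}(A-m^2)$, where $w_*=\int_1^{\Lambda^{-2}}e^{-m^2s}p_s\,ds$. All derivatives of $w_*$ decay exponentially, uniformly in $\Lambda$, and $A-m^2\ge0$. In both cases (33) shows that the lines and their derivatives decay faster than any power of the distance.

Between points of height at least $h/2$, the lines on $\mathbb H$ and $\mathbb R^4$ differ by $O(h^{-\kappa})$ for every $\kappa$, with the same decay in the distance. To see this, split $w$ and $w_*$ with the cutoff $\omega(4u/h)$. The inner parts give equal kernels by Lemma 1(i), and (33) bounds the outer parts.

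Localize $x_1$ in a unit cell at height $h$. For bounded $h$, estimate the two terms of $\mathcal S$ separately, as in Section V A 3. The decay of the lines absorbs the polynomial weight in (24). For the second term use $\mathcal B_{k,n}(\Psi)=\mathcal L_{k,0,n}^{\mathbb R^4}(\chi(x_1)\Psi(x_2-x_1,\dots))$, valid whenever $\int\chi=1$.

For large $h$, consider first the configurations of cells which all lie above $h/2$. They contribute $O(h^{-\kappa})$ to the difference, by the comparison of the lines. Every other configuration contains a chain of lines of total length at least $h/2-C$, and also contributes $O(h^{-\kappa})$. Summing over $h$ gives (24). ∎

### D. Proof of Theorem 3

Fix $f$ and $J$, and let $m,\varepsilon\le1$. With $\Gamma=\Gamma^{\varepsilon,\ell}$ define

$$
X_\ell(\phi)=V_\ell(\phi+\Gamma f,J)-V_\ell(\phi,0)-\langle f,\phi\rangle-\tfrac12\langle f,\Gamma f\rangle .
$$

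Completing the square shows that $X_\ell$ is the source dependent part of the effective interaction for $L_0-\langle f,\phi\rangle$. Expand it in $\lambda$, in the total degree $j\ge1$ in $(f,J)$, and in the degree $n\ge0$ in $\phi$. We display only $n$.

For $\ell\ge1$, $X_{\ell,n}$ is a distribution supported within distance $C\ell$ of the origin. For fixed $\ell$, it is bounded uniformly in $(m,\varepsilon)$ and converges as $(m,\varepsilon)\to0$. Indeed, this holds for $V_\ell$ by (25) and (18), with $m$ as a parameter. It holds for $\Gamma f$ in $C_c^\infty$ by (7), after extending $f$ evenly or oddly to $\mathbb R^4$.

Put $\widetilde X_{\ell,n}(F)=\ell^{-n}X_{\ell,n}(F(\cdot/\ell))$. The flow equation gives

$$
\widetilde X_{\ell,n}(F)=\ell^{-n}X_{1,n}\big(F(\cdot/\ell)\big)+\int_1^\ell\Big(\frac s\ell\Big)^n\,\widetilde{\mathcal N}_{s,n}\big(F(s\cdot/\ell)\big)\frac{ds}s . \tag{31}
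$$

Here $\widetilde{\mathcal N}_s$ is the source dependent part of (16), evaluated on $W(\log(s/\varepsilon))|_{J=0}+\widetilde X_s$ on the flat half-space of mass $sm$. For $s\le1/m$ these backgrounds lie in one regular family.

We claim that, for $1\le\ell\le1/m$,

$$
|\widetilde X_{\ell,n}(F)|\le C\ell^{-1}(1+\log\ell)^a\|F\|_{C^N}\qquad(n\ge1),
$$

and that $\widetilde{\mathcal N}_{\ell,n}$ obeys the same bound for all $n\ge0$.

Use the inductive order of Section V A. Every term of $\widetilde{\mathcal N}_{s,n}$ contains an earlier component of $\widetilde X_s$ with at least one leg. Its other factor, if there is one, is of the same kind or is bounded by (29). All variables stay in a fixed compact set. This proves the bound on $\widetilde{\mathcal N}_{s,n}$. For $n\ge1$ we have $(s/\ell)^ns^{-1}\le\ell^{-1}$, so (31) proves the bound on $\widetilde X_{\ell,n}$.

For $n=0$, (31) now gives $X_{1/m,0}-X_{\ell,0}=O(\ell^{-1}(1+\log\ell)^a)$.

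Finally, integrate out $C^{0,\Lambda_0}-\Gamma^{\varepsilon,1/m}$. In units of $1/m$ this is a uniformly summable kernel on the half-space of mass $1$. The difference between $-G$ and $X_{1/m,0}$ is a sum of graphs, each containing a vertex $\widetilde X_{1/m,n}$ with $n\ge1$. It is therefore $O(m(1+|\log m|)^a)$. Altogether, at each order,

$$
|G+X_{\ell,0}|\le C\ell^{-1}(1+\log\ell)^a\qquad(m\le1/\ell,\ \varepsilon\le1).
$$

Since $X_{\ell,0}$ converges for each fixed $\ell$, the Cauchy criterion shows that $G$ converges. ∎

### E. Proof of Proposition 1

Put $J=0$ and admit a third kind of model: $\mathbb R^4$ with coefficients as in Section II A, and with $\mathbb H$ marked as the region of interaction. An ordinary background is regarded as marked everywhere. Isomorphisms must preserve the marking, and a natural form of range $\rho$ must be supported within distance $\rho$ of the marked set. The bulk monomials are integrated over the marked set. We add to the list the monomials $\phi^2$, $\phi\partial_n\phi$ and $K\phi^2$ on the interface.

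Lemma 1(ii) holds with a torus as the compact manifold in its proof. Lemma 2 is unchanged. In Lemma 3 we use normal coordinates on both sides of the interface.

In Lemma 4, the integral defining $\eta$ may be stopped at a fixed large $\zeta$. The remaining translates of $\chi$ lie farther than $\rho$ from the marked set and contribute nothing. Then $\eta$ has compact support in $\mathbb R^4$, and (20) and (21) hold as before. The bulk coefficients in (21) are those of the ordinary models, by naturality at interior marked points.

The induction of Section V A now applies without change. The earlier coefficients $u_{i,k}$ keep their values, because they are determined on the ordinary models, where the new monomials vanish. On the flat model $K=0$, and (30) is uniform in the cell by naturality and translation invariance along the interface. The estimate (22) follows as before. ∎

### F. Proof of Proposition 2

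We use natural forms with a single leg $f$, on which $S_\ell$ acts without a factor. Formula (20) holds for them with $\Delta=0$ and gives $S_\ell T=\sum_{d=0}^4\ell^{-d}Q_d(T)+\ell\mathcal R_\ell T$. After integration by parts, $Q_d(T)(f)$ has the unique form

$$
\int\mathsf a f+\sum_q\int_{\partial M}\mathsf b_q\,\partial_z^qf,
$$

where $z$ is the distance to the boundary. As in Lemma 4, $\mathsf a$ and $\mathsf b_0$ are natural scalars of weights $4-d$ and $3-d$. So $Q_d(T)(1)$ is a subtraction of the permitted kind. By a partition of unity, the remainder estimates hold on $M$ for $\ell\le\ell_1$.

Let $T_*$ be the sum of the vacuum graphs with vertices $\sum u_iO_i$ and lines $\Gamma^{1,1}$, with $f$ inserted at one vertex of each graph. It is polynomial in $\nu$. The form $T(t)(f)=W_{k,0,2}(t)\big(f(x_1)\dot\Gamma_{e^{-t}}(x_1,x_2)\big)$ is admissible. By (11),

$$
I_k^{\Lambda,\Lambda_0}=(S_\varepsilon T_*)(1)+\int_\varepsilon^{\ell_1}\big(S_\ell T(t)\big)(1)\,\frac{d\ell}\ell+I'_k,\qquad t=\log(\ell/\varepsilon).
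$$

Here $I_k'$ consists of the vacuum graphs of the last step in Section V A 3, and it converges. Subtract

$$
\sum_{d=0}^4\Big[\varepsilon^{-d}Q_d(T_*)+\int_\varepsilon^1\ell^{-d}Q_d(T(t))\frac{d\ell}\ell\Big](1).
$$

Besides $I_k'$, there remain a term $O(\varepsilon(1+\nu)^a)$, an integral over $[\ell_1,1]$, and $\int_\varepsilon^{\ell_1}(\mathcal R_\ell T(t))(1)\,d\ell$. By (25), the integrands converge for each $\ell$ and are bounded by $C(1+|\log\ell|)^a$. Dominated convergence ends the proof. ∎

## VI. The first order and the sharpness of the results

The following computation shows that the terms with $s_1,s_2,s_3$ and the factors $Z_R,Z_D$ cannot be dropped. Such one-loop coefficients are known in the physics literature [1,2,3]; we derive them for the cutoff (3).

**Proposition 3.** *Finiteness forces the following values at first order in $\lambda$, up to terms bounded as $\Lambda_0\to\infty$:*

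$$
s_1\Lambda_0=-\frac{\lambda\Lambda_0}{64\pi^{3/2}},\qquad s_2=\frac{\lambda\nu}{32\pi^2},\qquad s_3=-\frac{\lambda\nu}{96\pi^2},\qquad Z_R=Z_D=1-\frac{\lambda\nu}{32\pi^2}.
$$

*For no interaction of the form (1) with $\lambda_0=\lambda+O(\lambda^2)$ can the rate in (22) be replaced by $o(\Lambda_0^{-1})$.*

*Proof.* Let $\phi$ satisfy (2). At order $\lambda$, the two-point function is the sum of the counter-terms and the tadpole $\frac14\int_{\varepsilon^2}^{\Lambda^{-2}}\operatorname{Tr}(\phi^2e^{-sA})\,ds$. On a compact manifold with Robin boundary, the expansion of Branson and Gilkey [18] reads

$$
(4\pi s)^2\operatorname{Tr}(fe^{-sA})=\int_Mf\Big[1+s\Big(\frac{\mathrm{Scal}}6-U\Big)\Big]+\int_{\partial M}\Big[\frac{\sqrt{\pi s}}2f+s\Big(\frac K3f-2cf+\frac12\partial_nf\Big)\Big]+O(s^{3/2}).
$$

For $f=\phi^2$ we have $\partial_nf=2cf$. The divergent surface part of the tadpole is therefore

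$$
\int_{\partial M}\Big[\frac{\Lambda_0}{64\pi^{3/2}}+\frac{\nu}{32\pi^2}\Big(\frac K3-c\Big)\Big]\phi^2 .
$$

The monomials of (1) are linearly independent on fields satisfying (2). This gives $s_1,s_2,s_3$.

On the flat half-space with $m>0$ and $\Lambda=0$, the reflected part of the tadpole is $\frac14\int\Theta_\varepsilon(z)\phi^2$, where

$$
\Theta_\varepsilon(z)=\pm\int_{\varepsilon^2}^\infty\frac{e^{-m^2s-z^2/s}}{(4\pi s)^2}\,ds .
$$

The upper sign is for Neumann and the lower for Dirichlet conditions. We have $|\Theta_\varepsilon|\le C(z+\varepsilon)^{-2}$ and $\int_0^1z\Theta_\varepsilon\,dz=\pm\nu/(16\pi^2)+O(1)$.

Take $J=1$. The field which it produces at order $\lambda^0$ is $h=e^{-mz}/m+O(\varepsilon)$ in the Neumann case and $h=e^{-mz}+O(e^{-z^2/4\varepsilon^2})$ in the Dirichlet case. The factor $Z$ must cancel the divergence of $\frac12\int\Theta_\varepsilon\phi h$. In the Neumann case the term $s_1$ subtracts the value at $z=0$, and $\phi h-(\phi h)|_{z=0}=-z\phi|_{z=0}+O(z^2+\varepsilon)$. In the Dirichlet case $\phi h=z\,\partial_n\phi+O(z^2+ze^{-z^2/4\varepsilon^2})$. The error terms give bounded integrals. In both cases the first order coefficient of $Z$ is $-\nu/(32\pi^2)+O(1)$.

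Finally, in the Dirichlet case,

$$
\frac14\int_{\mathbb H}(\Theta_\varepsilon-\Theta_0)\phi^2=\frac{\varepsilon}{128\pi^{3/2}}\int_{\partial\mathbb H}(\partial_n\phi)^2+O(\varepsilon^2).
$$

This functional is linearly independent of the bulk monomials, and (1) has no Dirichlet surface term when $J=0$. So the term of order $\varepsilon$ cannot be cancelled. ∎

## Appendix: Proof of Lemma 1

The operator $A^q\widehat w(A)=(-1)^q\widehat{w^{(2q)}}(A)$ is bounded for every $q$. By elliptic regularity the kernel is smooth and satisfies (2).

*(i)* Let $f$ be smooth with compact support in the interior, and put $v(u)=\cos(u\sqrt A)f$. Choose a function $h$, bounded with all its derivatives, such that $\partial_nh=c$ on $\Sigma_R$. Then $\tilde v=e^{-h}v$ satisfies a wave equation with bounded lower order terms. It obeys the Neumann condition on $\Sigma_R$ and the Dirichlet condition on $\Sigma_D$.

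Let $\gamma$ be bounded, Lipschitz and non-decreasing, vanishing exactly on $(-\infty,0]$. Set

$$
\mathcal E(u)=\int_M\gamma\big(\operatorname{dist}(x,\operatorname{supp}f)-u\big)\,\big(|\partial_u\tilde v|^2+|\nabla\tilde v|^2+\tilde v^2\big).
$$

The distance is $1$-Lipschitz and the boundary terms vanish, so $\mathcal E'\le C\mathcal E$. Since $\mathcal E(0)=0$, the solution $v(u)$ is supported within distance $|u|$ of $\operatorname{supp}f$. An isomorphism defined near that region carries $v$ to a solution on the other background, and solutions are unique. Integrating against $w$ proves (i).

*(ii)* Fix a compact set for $x$ and $x'$. By (i), we may interpolate the coefficients with flat ones outside a large ball. We may then regard them as defined on a fixed compact manifold $[0,b]\times(\mathbb R/b\mathbb Z)^3$, with the Dirichlet condition at $z=b$. Choose $\mu$ such that $A+\mu\ge1$ throughout the family, and put $\mathsf R=(A+\mu)^{-1}$.

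Consider the map sending $v\in H^{q+2}$ to $(-\Delta_g+U+\mu)v\in H^q$ together with the boundary expressions $\partial_nv-cv$ or $v$, in their trace spaces. By coercivity and the elliptic estimates [19], it is an isomorphism with uniformly bounded inverse. Its $\theta$-derivatives are uniformly bounded. Differentiating the inverse shows that all $\theta$-derivatives of $\mathsf R:H^q\to H^{q+2}$ are uniformly bounded.

The function $\varphi_q(s)=s^{-2q}\widehat w(1/s-\mu)$ on $(0,1]$ vanishes to infinite order at $0$. It extends to an element of $C_c^\infty(\mathbb R)$, with bounds uniform in $w$. The operator $\mathsf R$ is self-adjoint on $L^2(g)$, and these $L^2$ norms are uniformly equivalent. Duhamel's formula gives $\|\partial_\theta^\beta e^{i\xi\mathsf R}\|\le C(1+|\xi|)^{|\beta|}$. By Fourier inversion, all $\theta$-derivatives of $\varphi_q(\mathsf R)$ are uniformly bounded on $L^2$.

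Since $\widehat w(A)=\mathsf R^q\varphi_q(\mathsf R)\mathsf R^q$, its kernel is $\langle e_x,\varphi_q(\mathsf R)e_{x'}\rangle$, where $e_x\in L^2(g)$ represents the functional $v\mapsto(\mathsf R^qv)(x)$. If $2q>N+2$, the Sobolev embedding shows that $x\mapsto e_x$ is of class $C^N$, with uniformly bounded $\theta$-derivatives. This proves (ii).

*(iii)* We follow [14]. For $v$ in the domain of all powers of $A$, local elliptic estimates and the Sobolev embedding give

$$
\|v\|_{C^N(B_\iota)}\le C\sum_{q\le N+2}\|A^qv\|_{L^2(B_\iota^*)}, \tag{32}
$$

uniformly in $\iota$. Apply (32) in both variables of the kernel. If $A\ge-\mu_0^2$ with $\mu_0\ge0$, then $\|\cos(u\sqrt A)\|\le e^{\mu_0|u|}$. The finite propagation speed proved in (i) now yields

$$
\|\widehat w(A)\|_{C^N(B_\iota\times B_{\iota'})}\le C\sum_{q\le2N+4}\ \int_{|u|\ge\operatorname{dist}(B^*_\iota,B^*_{\iota'})}|w^{(2q)}(u)|\,e^{\mu_0|u|}\,du . \tag{33}
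$$

The charts have bounded diameter, so (6) follows. ∎

## References

[1] K. Symanzik, Schrödinger representation and Casimir effect in renormalizable quantum field theory, Nucl. Phys. B 190 (1981) 1.

[2] H. W. Diehl and S. Dietrich, Z. Phys. B 42 (1981) 65; Z. Phys. B 50 (1983) 117.

[3] D. M. McAvity and H. Osborn, Quantum field theories on manifolds with curved boundaries: scalar fields, arXiv:cond-mat/9206009.

[4] J. Polchinski, Renormalization and effective Lagrangians, Nucl. Phys. B 231 (1984) 269.

[5] G. Keller, C. Kopper and M. Salmhofer, Perturbative renormalization and effective Lagrangians in $\Phi^4_4$, Helv. Phys. Acta 65 (1992) 32.

[6] M. Borji and C. Kopper, Perturbative renormalization of $\phi_4^4$ theory on the half space $\mathbb R^+\times\mathbb R^3$ with flow equations, arXiv:2204.04326.

[7] M. Borji and C. Kopper, The surface counter-terms of the $\phi_4^4$ theory on the half space $\mathbb R^+\times\mathbb R^3$, arXiv:2305.18862.

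[8] M. Borji, Position-space renormalization and half-space truncations in $\phi^4_4$, arXiv:2606.23650.

[9] C. Kopper and V. F. Müller, Renormalization proof for massive $\phi^4_4$ theory on Riemannian manifolds, arXiv:math-ph/0609089.

[10] B. I. Albert, Heat kernel renormalization on manifolds with boundary, arXiv:1609.02220.

[11] K. Costello, *Renormalization and Effective Field Theory*, AMS, 2011.

[12] M. Gerencsér and M. Hairer, Boundary renormalisation of SPDEs, arXiv:2110.03656.

[13] A. V. Ivanov, Renormalization, cutoff, and gluing for a quartic model with boundary, arXiv:2608.23069.

[14] J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Diff. Geom. 17 (1982) 15.

[15] R. Bauerschmidt, A simple method for finite range decomposition of quadratic forms and Gaussian fields, Probab. Theory Relat. Fields 157 (2013) 817.

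[16] S. Hollands and R. M. Wald, Commun. Math. Phys. 223 (2001) 289; Commun. Math. Phys. 231 (2002) 309.

[17] D. B. A. Epstein, Natural tensors on Riemannian manifolds, J. Diff. Geom. 10 (1975) 631.

[18] T. P. Branson and P. B. Gilkey, The asymptotics of the Laplacian on a manifold with boundary, Comm. Partial Differential Equations 15 (1990) 245.

[19] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972, Chapter 2.
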